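\documentclass[english]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Rig}{\mathcal R}
\newcommand{\vr}{\varrho}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vf}{\mathbf f}
\newcommand{\vn}{\mathbf n}
\newcommand{\rr}{\mathbf r}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
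\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\z}{\mathbf z}
\newcommand{\ou}{\overline{\mathbf u}}
\newcommand{\la}{\bm\lambda}
\newcommand{\vphi}{\bm\varphi}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A short proof of weak-strong uniqueness for the incompressible inviscid fluid-rigid body interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a rigid body carried by an ideal incompressible fluid in a bounded container. Caggio, Kreml, Ne\v casov\'a, Roy and Tang showed that a measure-valued solution of this system equals the strong solution with the same data for as long as the latter exists. We give a short proof which does not map one fluid domain onto the other. The strong solution is glued to a rigidly displaced copy of itself by a fixed cutoff function, and an explicit corrector restores incompressibility. The resulting errors are bounded pointwise, using only first derivatives of the strong solution.
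\end{abstract}

{\bf Key words.} Euler equations, fluid-rigid body interaction, measure-valued solutions, weak-strong uniqueness, relative energy.
\bigskip

{\bf AMS subject classifications.} 35Q31, 35Q35, 35A02, 74F10.

\section{Introduction}

Let $\Omega$ and $\B_0\subset\subset\Omega$ be regular bounded domains of $\R^3$. The first is a container filled with an ideal fluid of unit density, and the second is the initial position of a rigid body. The body has density $\vr_0\in C^1(\overline{\B_0})$, $\vr_0\geq c_0>0$, and its center of mass starts at the origin. Its motion is a family of isometries
\[
\eta[t](\y)=\X(t)+\mathbb O(t)\y,\qquad \mathbb O(t)\in SO(3),\qquad \eta[0]=\mathrm{id}.
\]
At time $t$ the body occupies $\B(t)=\eta[t](\B_0)$ and the fluid occupies $\F(t)=\Omega\setminus\overline{\B(t)}$. The density and the velocity of the body are determined by
\begin{equation}\label{kinematics}
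\vr_\B(t,\eta[t](\y))=\vr_0(\y),\qquad
\de_t\eta[t](\y)=\vu_\B(t,\eta[t](\y)),\qquad
\vu_\B=\vV+\vw\times(\x-\X).
\end{equation}
Let $\vn$ be the outer unit normal of $\F(t)$, so that $\vn$ points into the body on $\de\B(t)$. The fluid velocity and the pressure solve
\begin{equation}\label{fluid}
\left\{
\begin{array}{ll}
\de_t\vu_\F+(\vu_\F\cdot\nabla)\vu_\F+\nabla p_\F=0,\quad \Div\vu_\F=0&\text{in }\F(t),\\[2pt]
\vu_\F\cdot\vn=0&\text{on }\de\Omega,\\[2pt]
\vu_\F\cdot\vn=\vu_\B\cdot\vn&\text{on }\de\B(t),\\[2pt]
\vu_\F(0)=\vu_{\F_0}&\text{in }\F_0=\F(0),
\end{array}\right.
\end{equation}
and the pressure drives the body through Newton's laws
\begin{equation}\label{body}
\left\{
\begin{array}{l}
\displaystyle m\vV'=\int_{\de\B(t)}p_\F\vn,\qquad
\mathbb J\vw'=\mathbb J\vw\times\vw+\int_{\de\B(t)}(\x-\X)\times p_\F\vn,\\[10pt]
\vV(0)=\vV_0,\qquad \vw(0)=\vw_0 .
\end{array}\right.
\end{equation}
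Here $m=\int_{\B_0}\vr_0$ is the mass, and the inertia tensor is given by $\mathbb J\bm\omega=\int_{\B(t)}\vr_\B(\x-\X)\times(\bm\omega\times(\x-\X))$. Differentials are left out of integrals when no confusion can arise.

\subsection{Discussion and main result}

The purpose of this paper is to give a simpler proof of the weak-strong uniqueness theorem of Caggio, Kreml, Ne\v casov\'a, Roy and Tang \cite[Theorem 1.3]{CKNRT}. That theorem compares a measure-valued solution, in the sense of Definition \ref{mvs} below, with a strong solution. A strong solution satisfies \eqref{fluid}--\eqref{body} pointwise, with $\B(t)\subset\subset\Omega$ at all times. Such solutions were constructed by Houot, San Mart\'in and Tucsnak \cite[Theorem 1.3]{HST}. We quote their result only to fix the regularity class.

\begin{Theorem}\label{thm:strong}
Let $k\geq3$ be an integer and $\vV_0,\vw_0\in\R^3$. Suppose that $\vu_{\F_0}\in H^k(\F_0)$ and
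\begin{equation}\label{compat}
\Div\vu_{\F_0}=0\ \text{ in }\F_0,\qquad
\vu_{\F_0}\cdot\vn=(\vV_0+\vw_0\times\x)\cdot\vn\ \text{ on }\de\B_0,\qquad
\vu_{\F_0}\cdot\vn=0\ \text{ on }\de\Omega .
\end{equation}
Then, on some interval $[0,T_0)$, problem \eqref{fluid}--\eqref{body} has exactly one strong solution whose pressure has zero mean and for which
\begin{equation}\label{class}
\begin{gathered}
\vV,\vw\in C^1[0,T_0),\qquad p_\F\in C([0,T_0);H^{k+1}(\F(t))),\\
\vu_\F\in C([0,T_0);H^k(\F(t)))\cap C^1([0,T_0);H^{k-1}(\F(t))).
\end{gathered}
\end{equation}
\end{Theorem}

The result which we reprove reads as follows.

\begin{Theorem}\label{thm:main}
Let the data be as in Theorem \ref{thm:strong}, and let $(\B_2,\vu_{2\F},p_{2\F},\vV_2,\vw_2)$ be a strong solution on $[0,T_0)$ in the class \eqref{class}. Let $(\B_1,Y_{t,\x},\D)$ be a measure-valued solution on $(0,T_0)$ with the same data, that is, $\B_1(0)=\B_0$, $Y_{0,\x}=\delta_{\vu_{\F_0}(\x)}$ on $\F_0$ and $Y_{0,\x}=\delta_{\vV_0+\vw_0\times\x}$ on $\B_0$. Then, on $(0,T_0)$,
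\[
\B_1(t)=\B_2(t),\qquad \D(t)=0,\qquad
Y_{t,\x}=\begin{cases}
\delta_{\vu_{2\F}(t,\x)}&\text{on }\F_2(t),\\
\delta_{\vV_2(t)+\vw_2(t)\times(\x-\X_2(t))}&\text{on }\B_2(t).
\end{cases}
\]
\end{Theorem}

Since $\D$ and $Y$ belong to $L^\infty$ spaces, the identities for them are meant almost everywhere.

Weak-strong uniqueness is usually proved by the relative energy method of Dafermos \cite{D}. For measure-valued solutions of the incompressible Euler equations without a body this was done by Brenier, De Lellis and Sz\'ekelyhidi \cite{BDS}. A body moving in a container adds one difficulty: the two solutions live on different domains, so neither is a test function for the other. This problem was treated in two dimensions by Glass and Sueur \cite{GS} and by Bravin \cite{B}. In three dimensions it was treated in \cite{CNM,MNR} for viscous incompressible fluids and in \cite{KNP} for viscous compressible ones. The inviscid incompressible case is the subject of \cite{CKNRT}, and the inviscid compressible case was recently studied by Li and Wiedemann \cite{LW}.

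These works compare the solutions through a diffeomorphism between the two fluid domains, in the spirit of Inoue and Wakimoto \cite{IW}. In \cite{CKNRT} it is built from two flows and estimated in $W^{3,\infty}$. The transformed Euler system contains metric coefficients and Christoffel symbols, which require a second estimate. Both estimates are taken from earlier papers (see \cite[Lemmas 3.1 and 3.2]{CKNRT}). One then derives transformed Newton equations, a weak formulation and an energy equality for the transformed solution. A final ODE argument identifies the positions of the bodies.

Our proof needs none of these steps. Move the strong solution rigidly, so that its body lands on $\B_1(t)$. The moved copy satisfies the right boundary condition on the body, and the unmoved one satisfies the right condition on the wall. We interpolate between them with a time-independent cutoff. The difference of the two copies is the curl of an explicit field (Lemma \ref{l:curl}), so one explicit term makes the interpolation divergence free. Since the equations are invariant under a fixed rigid motion, each remaining error carries a factor of the displacement or of its time derivative.

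Several ingredients are borrowed. Near the body our comparison field is the same as in \cite{CKNRT}, and the relative energy computation is the standard one, as in \cite{BDS}. The logarithm of a rigid motion is used in \cite{GS}, where it serves to construct the diffeomorphism. Lemma \ref{l:curl} is a case of Cartan's homotopy formula, and cutting off a vector potential is a classical device, used for instance by Kato \cite{K}. The idea of adapting a strong solution to the interface of a weak one by an additive correction appears in the work of Fischer and Hensel \cite{FH} on two-phase flows.

The paper is organized as follows. Section \ref{s:mvs} recalls measure-valued solutions; their existence is a separate question which we do not address. In Section \ref{s:wsu} we construct the comparison field and prove Theorem \ref{thm:main}. Section \ref{s:app} verifies two classical identities used on the way.

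\section{Measure-valued solutions}\label{s:mvs}

Let $\Rig$ be the six-dimensional space of rigid fields $\rr(\x)=\bm\ell+\bm\omega\times\x$, with norm $\|\rr\|=(|\bm\ell|^2+|\bm\omega|^2)^{1/2}$. Given a motion of the body, the test space $V_\tau$ consists of the pairs $\vphi=(\vphi_\F,\vphi_\B)$ with
\begin{equation}\label{testreg}
\vphi_\F\in L^\infty(0,\tau;H^3(\Omega))\cap W^{1,\infty}(0,\tau;H^2(\Omega)),\qquad
\vphi_\B\in W^{1,\infty}(0,\tau;\Rig),
\end{equation}
such that, for $t\in[0,\tau]$,
\begin{equation}\label{testbc}
\Div\vphi_\F=0\ \text{ in }\F(t),\qquad
\vphi_\F\cdot\vn=\vphi_\B\cdot\vn\ \text{ on }\de\B(t),\qquad
\vphi_\F\cdot\vn=0\ \text{ on }\de\Omega .
\end{equation}
By the Sobolev embedding, $\vphi_\F$ is Lipschitz in $(t,\x)$ and $C^1$ in $\x$.

We identify $\vphi$ with the function equal to $\vphi_\F$ on $\F(t)$ and to $\vphi_\B$ on $\B(t)$, and we differentiate it separately on each part. In the same way we set $\vr=1$ on $\F(t)$ and $\vr=\vr_\B$ on $\B(t)$. A Young measure is a weakly-$*$ measurable family $Y_{t,\x}$ of probability measures on $\R^3$. We call its variable $\la$ and its mean $\ou=\langle Y_{t,\x},\la\rangle$.

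\begin{Definition}\label{mvs}
A triplet $(\B,Y_{t,\x},\D)$ is a measure-valued solution of \eqref{fluid}--\eqref{body} on $(0,T_0)$ with data $(\B_0,Y_{0,\x})$ if it has the following properties.
\begin{enumerate}
\item $\B(t)=\eta[t](\B_0)\subset\Omega$ for an absolutely continuous motion $\eta$, with $\vr_\B$ and $\vu_\B$ given by \eqref{kinematics}.
\item $Y$ is a Young measure with $Y_{t,\x}=\delta_{\vu_\B(t,\x)}$ on $\B(t)$, and $0\leq\D\in L^\infty(0,T_0)$.
\item For all $q\in C_c^\infty([0,T_0)\times\overline\Omega)$,
\begin{equation}\label{continuity}
\int_0^{T_0}\!\!\int_{\F(t)}\ou\cdot\nabla q=\int_0^{T_0}\!\!\int_{\de\B(t)}q\,\vu_\B\cdot\vn .
\end{equation}
\item There is a matrix-valued measure $\mu\in L^1(0,T_0;\mathcal M(\F(t)))$ such that, for $\tau<T_0$ and $\vphi\in V_\tau$,
\begin{equation}\label{momentum}
\left[\int_\Omega\vr\,\ou\cdot\vphi\right]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\vr\,\big\langle Y_{t,\x},\la\cdot\big(\de_t\vphi+(\la\cdot\nabla)\vphi\big)\big\rangle
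+\int_0^\tau\langle\mu,\nabla\vphi_\F\rangle .
\end{equation}
\item For a.a.\ $\tau$,
\begin{equation}\label{energy}
\left[\frac12\int_\Omega\vr\,\langle Y_{t,\x},|\la|^2\rangle\right]_{t=0}^{t=\tau}+\D(\tau)\leq0 .
\end{equation}
\item There is a nonnegative $\xi\in L^1(0,T_0)$ such that, for a.a.\ $\tau$ and all $\vphi\in V_\tau$,
\begin{equation}\label{defect}
|\langle\mu(\tau),\nabla\vphi_\F(\tau)\rangle|\leq\xi(\tau)\D(\tau)\|\vphi_\F(\tau)\|_{C^1(\overline{\F(\tau)})}.
\end{equation}
\end{enumerate}
\end{Definition}

This is \cite[Definition 2.1]{CKNRT}, with the integrals over the fluid and the body written as one. The convective term in \eqref{momentum} vanishes on the body because $\nabla\vphi_\B$ is antisymmetric.

\begin{Remark}
In \cite{CKNRT} the test functions are displayed as smooth. The uniqueness proof there, however, applies \eqref{momentum} and \eqref{defect} to the transformed strong solution $\vU^s$. This field has the regularity \eqref{testreg}, since it follows a body whose velocity is only known to be bounded. We read the definition in the same way and have made that regularity explicit, rather than appeal to density; compare \cite[Section 2.2]{LW}. We use nothing beyond what is used in \cite{CKNRT}. Indeed, we insert only the field \eqref{U}, which equals $\vU^s$ in the body, near the body and near $\de\Omega$. The difference is a solenoidal field supported inside the fluid, and for such fields \eqref{momentum} and \eqref{defect} follow from the smooth case by mollification.
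\end{Remark}

\begin{Remark}
The set $\B(t)\subset\Omega$ contains a ball of fixed radius, and all norms on $\Rig$ are equivalent. Hence, uniformly in $t$,
\begin{equation}\label{coercive}
\|\rr\|^2\leq C\int_{\B(t)}\vr_\B|\rr|^2\qquad\text{for all }\rr\in\Rig .
\end{equation}
By \eqref{energy}, $\vu_\B$ is therefore bounded and $\eta$ is Lipschitz in time. Moreover $\ou\in L^\infty(0,T_0;L^2(\Omega))$. Taking products of functions of $t$ and of $\x$ in \eqref{continuity}, and using the separability of $C^1(\overline\Omega)$, we obtain for a.a.\ $t$
\begin{equation}\label{div}
\int_{\F(t)}\ou\cdot\nabla q=\int_{\de\B(t)}q\,\vu_\B\cdot\vn\qquad\text{for all }q\in C^1(\overline\Omega).
\end{equation}
\end{Remark}

\section{Weak-strong uniqueness}\label{s:wsu}

It is enough to prove Theorem \ref{thm:main} on $[0,T]$ for a fixed $T<T_0$. The index $1$ refers to the measure-valued solution and the index $2$ to the strong one. The symbols $\vr$, $\ou$, $\vu_\B$ belong to the measure-valued solution, and for the strong solution we write
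\[
\vv=\vu_{2\F},\qquad p=p_{2\F},\qquad \vv_\B=\vV_2+\vw_2\times(\x-\X_2),\qquad
\va=\de_t\vv_\B+(\vv_\B\cdot\nabla)\vv_\B .
\]
We extend $\vv$ and $p$ to $[0,T]\times\R^3$ with the regularity \eqref{class}. No equation is required of the extensions. By the Sobolev embedding, $\vv$, $\de_t\vv$, $\nabla\vv$, $p$ and $\nabla p$ are continuous and bounded. Newton's laws \eqref{body} will be used in the form (see Section \ref{ss:newton})
\begin{equation}\label{newton}
\int_{\B_2(t)}\vr_{2\B}\,\va\cdot\rr=\int_{\de\B_2(t)}p\,\rr\cdot\vn\qquad\text{for all }\rr\in\Rig .
\end{equation}
The constants $C$, and those implied by $O(\cdot)$, are uniform in $t$ and in $\x\in\overline\Omega$.

\subsection{Relative position of the bodies}

The set $K=\bigcup_{0\leq t\leq T}\overline{\B_2(t)}$ is a compact subset of $\Omega$. Fix $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ near $K$, and a number $d$ with
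\[
0<d<\min\big\{\dist(\supp\chi,\de\Omega),\ \dist(\supp(1-\chi),K)\big\}.
\]

For $\z\in\Rig$ let $e^{s\z}$ be the flow of $\z$ at time $s$. It is a rigid motion whose linear part is the rotation $e^{s\nabla\z}$, where $(\nabla\z)_{ij}=\de_jz_i$. We define the displaced copies of a scalar $q$ and of a vector field $\vf$ by
\[
q^\z=q\circ e^\z,\qquad \vf^\z=e^{-\nabla\z}\,(\vf\circ e^\z).
\]
This operation maps $\Rig$ to itself. Since $e^\z$ is an isometry, it commutes with the gradient, the divergence, the scalar product and the expression $(\vf\cdot\nabla)\vf$.

By the inverse function theorem, $\z\mapsto e^\z$ is a diffeomorphism from a neighborhood of $0$ in $\Rig$ onto a neighborhood of the identity in the group of rigid motions. Choose $\varepsilon>0$ so small that the closed ball $\|\z\|\leq\varepsilon$ lies in the first neighborhood, and that $|e^\z(\x)-\x|\leq d$ for all $\z$ in this ball and $\x\in\overline\Omega$. Let $T_1\in(0,T]$ be the largest time for which we can write
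\begin{equation}\label{z}
\eta_2[t]=e^{\z(t)}\circ\eta_1[t],\qquad \|\z(t)\|\leq\varepsilon,\qquad 0\leq t\leq T_1 .
\end{equation}
Then $\z$ is Lipschitz, $\z(0)=0$, and $\|\z(T_1)\|=\varepsilon$ unless $T_1=T$. From now on $t\leq T_1$ and $\z=\z(t)$.

The motion $e^\z$ carries $\B_1(t)$, with its density and its normal, onto $\B_2(t)$. The choice of $d$ thus has three consequences:
\begin{itemize}
\item[(a)] $\chi=1$ near $\overline{\B_1(t)}$, and in particular $\B_1(t)\subset\subset\Omega$;
\item[(b)] $e^\z(\F_1(t)\cap\supp\chi)\subset\F_2(t)$ and $\F_1(t)\cap\supp(1-\chi)\subset\F_2(t)$;
\item[(c)] $e^{s\z}(\supp\nabla\chi)\subset\Omega\setminus K\subset\F_2(t)$ for $0\leq s\leq1$.
\end{itemize}
Differentiating \eqref{z} in time and using \eqref{kinematics}, we find $\de_t(e^{\z})=e^{\nabla\z}(\vv_\B^\z-\vu_\B)$. The inverse of $\z\mapsto e^\z$ is smooth, so \eqref{coercive} gives, for a.a.\ $t$,
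\begin{equation}\label{zdot}
\|\z'\|^2\leq C\int_{\B_1(t)}\vr\,|\vv_\B^\z-\vu_\B|^2 .
\end{equation}
Finally, put $\sigma=\|\z\|+\|\z'\|$. For $\vf\in\{\vv,\vv_\B\}$ and $0\leq s\leq1$, the mean value theorem and the chain rule give
\begin{equation}\label{chain}
\vf^{\z}-\vf=O(\sigma),\qquad p^\z-p=O(\sigma),\qquad
\de_t(\vf^{s\z})=(\de_t\vf)^{s\z}+O(\sigma).
\end{equation}

\subsection{Comparison field and its equations}

The construction rests on an explicit vector potential for $\vv^\z-\vv$.

\begin{Lemma}\label{l:curl}
Let $\vb=\int_0^1\vv^{s\z}\,{\rm d}s$. Then $\vv^\z-\vv=\curl(\vb\times\z)$ on $\supp\nabla\chi$.
\end{Lemma}

\begin{proof}
On this set $\Div\vv^{s\z}=0$ by (c), and $\Div\z=0$. Differentiating $\vv^{(s+h)\z}=(\vv^{s\z})^{h\z}$ at $h=0$, we get
\[
\de_s\vv^{s\z}=(\z\cdot\nabla)\vv^{s\z}-(\vv^{s\z}\cdot\nabla)\z=\curl(\vv^{s\z}\times\z).
\]
It remains to integrate over $s\in[0,1]$.
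\end{proof}

With the corrector $\vc=\nabla\chi\times(\vb\times\z)$, we define the comparison field $\vU=(\vU_\F,\vU_\B)$ and its pressure by
\begin{equation}\label{U}
\vU_\F=\chi\vv^\z+(1-\chi)\vv+\vc,\qquad \vU_\B=\vv_\B^\z,\qquad P=\chi p^\z+(1-\chi)p .
\end{equation}

\begin{Lemma}\label{l:U}
The field $\vU$ belongs to the test space $V_{T_1}$ of the measure-valued solution. For a.a.\ $t\leq T_1$,
\begin{align}
\de_t\vU_\F+(\vU_\F\cdot\nabla)\vU_\F&=-\nabla P+O(\sigma)&&\text{in }\F_1(t),\label{UF}\\
\de_t\vU_\B+(\vU_\B\cdot\nabla)\vU_\B&=\va^\z+O(\sigma)&&\text{in }\B_1(t).\label{UB}
\end{align}
\end{Lemma}

\begin{proof}
Since $\z$ is Lipschitz, \eqref{testreg} follows from \eqref{class} and the chain rule. By (b), both $\chi\Div\vv^\z$ and $(1-\chi)\Div\vv$ vanish in $\F_1(t)$. Hence Lemma \ref{l:curl} gives
\[
\Div\vU_\F=\nabla\chi\cdot(\vv^\z-\vv)-\nabla\chi\cdot\curl(\vb\times\z)=0\qquad\text{in }\F_1(t).
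\]
On $\de\Omega$ we have $\vU_\F\cdot\vn=\vv\cdot\vn=0$. On $\de\B_1(t)$, (a) gives $(\vU_\F-\vU_\B)\cdot\vn=((\vv-\vv_\B)\cdot\vn)\circ e^\z=0$. Thus \eqref{testbc} holds and $\vU\in V_{T_1}$.

Equation \eqref{UB} follows from the last relation in \eqref{chain} with $\vf=\vv_\B$ and $s=1$. To prove \eqref{UF}, let $L=\de_t+\vU_\F\cdot\nabla$. By the product rule,
\begin{equation}\label{product}
\begin{split}
L\vU_\F+\nabla P={}&\chi\,(L\vv^\z+\nabla p^\z)+(1-\chi)(L\vv+\nabla p)\\
&+(\vU_\F\cdot\nabla\chi)(\vv^\z-\vv)+(p^\z-p)\nabla\chi+L\vc .
\end{split}
\end{equation}
The fields $\vb$ and $\nabla\vb$ are bounded, and $\de_t\vb=O(1+\sigma)$ by \eqref{chain}. As $\vc$ is bilinear in $(\vb,\z)$ and $\|\z\|\leq\varepsilon$, each of $\vc$, $\nabla\vc$, $\de_t\vc$ is $O(\sigma)$. Together with \eqref{chain}, this shows that the second line of \eqref{product} is $O(\sigma)$, and so are $\vU_\F-\vv$ and $\vU_\F-\vv^\z$. Consequently,
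\begin{align*}
L\vv^\z+\nabla p^\z&=\big(\de_t\vv+(\vv\cdot\nabla)\vv+\nabla p\big)^\z+O(\sigma),\\
L\vv+\nabla p&=\de_t\vv+(\vv\cdot\nabla)\vv+\nabla p+O(\sigma).
\end{align*}
By (b) and the Euler equations, the first line of \eqref{product} is also $O(\sigma)$ in $\F_1(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Consider the relative energy
\[
\E(t)=\frac12\int_\Omega\vr\,\langle Y_{t,\x},|\la-\vU|^2\rangle .
\]
It is essentially bounded by \eqref{energy}. Since $\z(0)=0$ and the data agree, $\E(0)=0$. By \eqref{zdot} and Jensen's inequality,
\begin{equation}\label{control}
\|\z'\|^2+\int_\Omega\vr\,|\vU-\ou|^2\leq C\E .
\end{equation}

\medskip\noindent\emph{Step 1: the relative energy inequality.}
Apply the transport formulas \eqref{rey} to $\frac12|\vU_\B|^2$ and to $\frac12|\vU_\F|^2$, and rewrite the boundary term by \eqref{div} with $q=\frac12|\vU_\F|^2$. This gives
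\[
\left[\frac12\int_\Omega\vr\,|\vU|^2\right]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_\Omega\vr\,\vU\cdot\big(\de_t\vU+(\ou\cdot\nabla)\vU\big).
\]
We add \eqref{energy} and subtract \eqref{momentum} with $\vphi=\vU$. For a.a.\ $\tau\leq T_1$ we obtain
\[
\E(\tau)+\D(\tau)\leq
\int_0^\tau\!\!\int_\Omega\vr\,\big\langle Y_{t,\x},(\vU-\la)\cdot\big(\de_t\vU+(\la\cdot\nabla)\vU\big)\big\rangle
-\int_0^\tau\langle\mu,\nabla\vU_\F\rangle .
\]
Write $\la\cdot\nabla=\vU\cdot\nabla+(\la-\vU)\cdot\nabla$. Since $\vU$ and $\nabla\vU$ are bounded, \eqref{defect} yields
\begin{equation}\label{rei}
\E(\tau)+\D(\tau)\leq\int_0^\tau\mathcal I+C\int_0^\tau(\E+\xi\D),\qquad
\mathcal I=\int_\Omega\vr\,(\vU-\ou)\cdot\big(\de_t\vU+(\vU\cdot\nabla)\vU\big).
\end{equation}

\medskip\noindent\emph{Step 2: cancellation of the pressure.}
Let $\rr=\vU_\B-\vu_\B\in\Rig$. Then, for a.a.\ $t$,
\[
\int_{\F_1(t)}(\vU_\F-\ou)\cdot\nabla P=\int_{\de\B_1(t)}p^\z\,\rr\cdot\vn=\int_{\B_1(t)}\vr\,\va^\z\cdot\rr .
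\]
The first equality uses the divergence theorem for $\vU_\F$, identity \eqref{div} for $\ou$, and the fact that $P=p^\z$ on $\de\B_1(t)$. The second is \eqref{newton} for the rigid field $\rr^{-\z}$, after the substitution $\x\mapsto e^\z(\x)$. Hence the terms $-\nabla P$ and $\va^\z$ cancel when \eqref{UF} and \eqref{UB} are inserted into $\mathcal I$. By \eqref{control}, what remains satisfies
\begin{equation}\label{I}
|\mathcal I|\leq C\sigma\int_\Omega\vr\,|\vU-\ou|\leq C\big(\|\z\|^2+\E\big).
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
Again by \eqref{control},
\[
\|\z(\tau)\|^2\leq2\int_0^\tau\|\z\|\,\|\z'\|\leq C\int_0^\tau\big(\|\z\|^2+\E\big).
\]
Combining this with \eqref{rei} and \eqref{I}, we arrive at
\[
\big(\E+\D+\|\z\|^2\big)(\tau)\leq C\int_0^\tau(1+\xi)\big(\E+\D+\|\z\|^2\big)\qquad\text{for a.a. }\tau\leq T_1 .
\]
By Gronwall's lemma, $\E$, $\D$ and $\z$ vanish a.e.\ in $(0,T_1)$. Being continuous, $\z$ vanishes on all of $[0,T_1]$, and therefore $T_1=T$. Now \eqref{z} gives $\eta_1=\eta_2$, so $\B_1(t)=\B_2(t)$ on $[0,T]$, while \eqref{U} reduces to $\vU=(\vv,\vv_\B)$. Finally, $\E=0$ means that $Y_{t,\x}=\delta_{\vU(t,\x)}$. Since $T<T_0$ was arbitrary, the theorem is proved.\hfill$\square$

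\section{Appendix}\label{s:app}

\subsection{Reynolds transport theorem}

Let $\eta$ be a Lipschitz motion with $\B(t)\subset\subset\Omega$, and let $f$ be Lipschitz on $[0,\tau]\times\overline\Omega$. Then the integrals on the left below are Lipschitz in time, and for a.a.\ $t$
\begin{equation}\label{rey}
\frac{\rm d}{{\rm d}t}\int_{\B(t)}\vr_\B f=\int_{\B(t)}\vr_\B(\de_tf+\vu_\B\cdot\nabla f),\qquad
\frac{\rm d}{{\rm d}t}\int_{\F(t)}f=\int_{\F(t)}\de_tf+\int_{\de\B(t)}f\,\vu_\B\cdot\vn .
\end{equation}
The first formula follows by differentiating $\int_{\B_0}\vr_0(\y)f(t,\eta[t](\y))\,{\rm d}\y$. For the second, write $\int_{\F(t)}=\int_\Omega-\int_{\B(t)}$, apply the first formula with density $1$, and note that $\int_{\B(t)}\vu_\B\cdot\nabla f=-\int_{\de\B(t)}f\,\vu_\B\cdot\vn$.

\subsection{Derivation of \texorpdfstring{\eqref{newton}}{(3.1)}}\label{ss:newton}

We drop the index $2$. By \eqref{kinematics}, $\va(t,\eta[t](\y))=\de_t^2\eta[t](\y)$. We also have
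\[
\int_{\B_0}\vr_0(\eta-\X)=0,\qquad m\vV=\int_{\B_0}\vr_0\,\de_t\eta,\qquad
\mathbb J\vw=\int_{\B_0}\vr_0\,(\eta-\X)\times\de_t(\eta-\X).
\]
Differentiating the last two identities, and using the first one together with $\mathbb J=\mathbb O\,\mathbb J(0)\,\mathbb O^T$, we find
\[
\int_{\B(t)}\vr_\B\,\va=m\vV',\qquad
\int_{\B(t)}\vr_\B\,(\x-\X)\times\va=(\mathbb J\vw)'=\mathbb J\vw'+\vw\times\mathbb J\vw .
\]
By \eqref{body}, these two vectors equal $\int_{\de\B(t)}p\vn$ and $\int_{\de\B(t)}(\x-\X)\times p\vn$, respectively. Taking their scalar products with $\bm\ell$ and $\bm\omega$ and adding, we obtain \eqref{newton} for $\rr=\bm\ell+\bm\omega\times(\x-\X)$. Every element of $\Rig$ has this form.

\end{document}
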